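\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\C{\mathbb C}\def\K{\mathbb K}
\def\G{\mathrm{G}_2}\def\SU{\mathrm{SU}}\def\SO{\mathrm{SO}}\def\U{\mathrm U}
\def\h{\mathfrak h}\def\m{\mathfrak m}\def\fk{\mathfrak k}\def\fl{\mathfrak l}
\def\fj{\mathfrak j}\def\fc{\mathfrak c}\def\fu{\mathfrak u}\def\su{\mathfrak{su}}
\def\b#1{\mathbf{#1}}\def\bb#1{\overline{\mathbf{#1}}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\re}{Re}

\title{Families of instantons on all nearly $\G$ and nearly K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

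\begin{document}
\maketitle

\noindent\textbf{Abstract.} We prove that every nearly $\G$ manifold and every nearly K\"ahler 6-manifold carries large families of irreducible instantons, although the expected dimension of the moduli space is zero. For all large $N$, each of $\SO(N)$, $\SU(N)$ and $\mathrm{Sp}(N)$ is the holonomy group of a family of inequivalent instantons whose dimension grows like $N^2$. The families are explicit. The same construction gives a non-integrable instanton on $S^6$, and from it a $\G$-instanton with an isolated singularity that approaches its tangent cone only at a logarithmic rate.

\tableofcontents

\section{Introduction}

A nearly parallel $\G$ structure on a 7-manifold $M$ is a positive 3-form $\varphi$ with
\[ d\varphi=4*\varphi. \]
Its counterpart on a 6-manifold is a nearly K\"ahler structure, an $\SU(3)$ structure $(\omega,\Omega)$ for which $\varphi=\re\Omega$ satisfies
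\[ d\omega=3*\varphi,\qquad d\varphi=2\,\omega\wedge\omega . \]
We write $H=\G$ in the first case and $H=\SU(3)$ in the second. A connection is an \emph{instanton} if the 2-form part of its curvature lies in $\h\subset\Lambda^2$. Instantons solve the Yang--Mills equation \cite{Xu,HN}. On the round $S^7$ and $S^6$ they model the isolated singularities of $\mathrm{Spin}(7)$- and $\G$-instantons.

The deformation theory was set up by Charbonneau--Harland \cite{CH} in dimension six and by Singhal \cite{Si} in dimension seven. It is governed by an elliptic operator of index zero, so instantons are expected to be isolated. Both papers nevertheless find infinitesimal deformations of the canonical connection on homogeneous spaces. This raises the questions of how many instantons there are and whether they really move.

The answers so far rely on special features of $M$. Ball--Oliveira \cite{BO} use homogeneity. The families on $S^7$ studied by Waldron \cite{Wa} are pulled back from lower dimensions. On an arbitrary $M$, the only non-abelian instantons we know of in the literature are those derived from the canonical connection and the Levi-Civita connection of the cone \cite{HN}. Meanwhile the supply of inhomogeneous manifolds is growing \cite{FH,SS,Zh}.

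In this article we show that large moduli spaces occur on \emph{every} such manifold. Let $N\ge26000$ and let $G$ be $\SO(N)$, $\SU(N)$ or $\mathrm{Sp}(N)$. Theorem \ref{main} gives a smooth family of pairwise inequivalent instantons on $M$, all with holonomy $G$, of dimension at least
\[ \tfrac12\left(\tfrac N{254}-100\right)^2 . \]
Quadratic growth is the most that a uniform curvature bound allows (Remark \ref{sharp}). We do not claim that these families fill out components of the moduli space, and the method says nothing about small groups such as $\SU(2)$.

\medskip

In \S\ref{prelim} we add a parallel tensor to the canonical connection, which makes the instanton equation algebraic. This ansatz is due to Ivanova--Popov \cite{IP}, who generalised \cite{HN} and left the solution of the resulting matrix equations open. Quiver descriptions of such equations appear in \cite{PS}. A related cubic matrix equation, without equivariance, is solved by superposition in \cite{SpS}.

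In \S\ref{deform} we show that the holonomy and the gauge class of these connections can be read off from the algebraic data, whatever the curvature of $M$. We then deform a direct sum of solutions by rotating a common subbundle. We call this \emph{bending}, by analogy with the construction for flat connections in \cite{JM}.

In \S\ref{examples} we find the solutions to be bent and prove the main theorem. We then turn to integrability. Yang \cite{Ya} proved that a Yang--Mills connection with an isolated singularity and $|F|\le Cr^{-2}$ converges to its tangent cone at least at a logarithmic rate. Caniato--Parise \cite{CP} ask when such a rate is optimal and call for explicit examples. Slow convergence is known for minimal submanifolds \cite{AS} and $\G$ metrics \cite{Ch}, and for Hermitian Yang--Mills connections it is tied to semistability \cite{CS}. Theorem \ref{log} gives an example among $\G$-instantons with an isolated singularity in $\R^7$.

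\section{Preliminaries}\label{prelim}

\subsection{Nearly parallel $\G$ and nearly K\"ahler structures}

Throughout, $M$ is a connected manifold of either type, of dimension $n$. Let $Q\to M$ be its $H$-structure, so that $\dim Q\le21$, and let $\m=\R^n$ be the standard $H$-module. The cross product $(X\times Y)_k=\sum\varphi_{ijk}X_iY_j$ embeds $\m$ in $\Lambda^2\m$, and
\[ \Lambda^2\m=\h\oplus\m\quad(n=7),\qquad \Lambda^2\m=\h\oplus\m\oplus\R\omega\quad(n=6). \]
We have $\sum_{i,j}\varphi_{ijk}\varphi_{ijl}=\nu\delta_{kl}$, with $\nu=6$ for $n=7$ and $\nu=4$ for $n=6$.

The canonical connection $\nabla^{can}$ is a connection on $Q$, and we use two facts about it \cite{HN,CH,Si}. It is an instanton. Its torsion is $T(X,Y)=\tau\,X\times Y$ for a constant $\tau\ne0$, with $\tau=1$ when $n=6$. We set $s=-\tau\nu/2$.

\subsection{Natural connections}

Let $\K$ be $\R$, $\C$ or $\mathbb H$. Let $V$ be a right $\K$-vector space of dimension $N$ with a Hermitian product and a unitary representation $\rho$ of $H$. We write $\U(V)$ for the unitary group, $\fu(V)$ for its Lie algebra, and $\su(V)$ for $\mathfrak{so}(N)$, $\su(N)$ or $\mathfrak{sp}(N)$ respectively.

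An equivariant linear map $\Phi\colon\m\to\fu(V)$ defines a parallel 1-form with values in the endomorphisms of $Q\times_HV$. The connection $A_\Phi=\nabla^{can}+s\Phi$ has curvature
\begin{equation}\label{curv}
F(X,Y)=\rho(R^{can}(X,Y))+s\tau\,\Phi_{X\times Y}+s^2[\Phi_X,\Phi_Y].
\end{equation}
For composable operator-valued 1-forms put $(\Phi\times\Psi)_k=\sum\varphi_{ijk}\Phi_i\Psi_j$. Then \eqref{curv} gives
\begin{equation}\label{contract}
\sum_{i,j}\varphi_{ijk}F_{ij}=2s^2(\Phi\times\Phi-\Phi)_k .
\end{equation}

\begin{prop}[\cite{IP}]\label{alg}
$A_\Phi$ is an instanton if and only if $\Phi\times\Phi=\Phi$.
\end{prop}
\begin{proof}
By \eqref{contract} the equation says that the $\m$-component of $F$ vanishes, which settles $n=7$. For $n=6$ it says that $F\wedge\varphi=0$. The Bianchi identity then gives $F\wedge\omega^2=0$, so the $\omega$-component vanishes too.
\end{proof}

We call such a pair $(V,\Phi)$ a \emph{solution}. The notion does not involve $M$. Use the inner product $\langle\Phi,\Psi\rangle=\sum\re\tr\Phi_i^*\Psi_i$. The trilinear form $\langle\Phi\times\Psi,\Xi\rangle$ on $\Hom_H(\m,\fu(V))$ is cyclic, and taking adjoints shows that it is symmetric. Hence $\Phi\times\Phi-\Phi$ is the gradient of
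\begin{equation}\label{W}
W(\Phi)=\tfrac13\langle\Phi\times\Phi,\Phi\rangle-\tfrac12\|\Phi\|^2 .
\end{equation}

Let $\fk(V)\subset\fu(V)$ be the Lie algebra generated by $\rho(\h)$ and $\Phi(\m)$. Since $\Phi(\m)=[\rho(\h),\Phi(\m)]$, this algebra is perfect. It is therefore semisimple and lies in $\su(V)$. Moreover, no proper ideal of $\fk(V)$ contains $\rho(\h)$.

\section{Deformations of natural instantons}\label{deform}

\subsection{Holonomy and gauge equivalence}

\begin{prop}\label{hol}
Suppose that every simple ideal of $\fk(V)$ has dimension greater than $231$. Then the holonomy group of $A_\Phi$ is the connected subgroup $K\subset\U(V)$ with Lie algebra $\fk(V)$.
\end{prop}
\begin{proof}
Regard $A_\Phi$ as a connection on $Q\times_HK$, and let $f(q)\subset\fk(V)$ be its holonomy algebra at $[q,1]$. These subalgebras are all conjugate. So $f$ is a smooth map from $Q$ to a single $K$-orbit $\mathcal O$ in a Grassmannian.

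For $\xi\in\h$ we have $f(q\exp t\xi)=\Ad(e^{-t\rho(\xi)})f(q)$. For $X\in\m$ let $q(t)$ be an integral curve of the corresponding standard horizontal vector field on $Q$. The curve $[q(t),e^{-st\Phi_X}]$ is horizontal for $A_\Phi$, and so
\[ f(q(t))=\Ad(e^{-st\Phi_X})f(q(0)). \]
Thus the vector fields on $\mathcal O$ induced by $\rho(\h)$ and $\Phi(\m)$ are $f$-related to vector fields on $Q$. The same then holds for their brackets, and hence for all of $\fk(V)$. As $K$ is transitive on $\mathcal O$, the map $f$ is a submersion and $\dim\mathcal O\le21$.

A compact group acting almost effectively on a connected manifold of dimension at most $21$ has dimension at most $21\cdot22/2=231$. So each simple factor of $K$ acts trivially on $\mathcal O$, and the holonomy algebra is an ideal.

Suppose it omits a simple ideal $\fk'$. Then the $\fk'$-component of $F$ vanishes. By \eqref{curv}, the projection of $\rho(\h)+\Phi(\m)$ to $\fk'$ is closed under brackets. It generates $\fk'$, so $\dim\fk'\le21$, which is a contradiction.
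\end{proof}

\begin{prop}\label{gauge}
Let $(V,\Phi)$ and $(V',\Phi')$ be solutions of the same dimension with $\fk(V)=\su(V)$ and $\fk(V')=\su(V')$, simple of dimension greater than $231$. If $A_\Phi$ and $A_{\Phi'}$ are gauge equivalent, then a unitary map $V\to V'$ intertwines $(\rho,\Phi)$ with $(\rho',\Phi')$.
\end{prop}
\begin{proof}
The algebra $\fk(V\oplus V')$ is either $\su(V)\oplus\su(V')$ or the graph of an isomorphism. By Proposition \ref{hol} it is the holonomy algebra of the direct sum connection. A gauge equivalence is a parallel bundle map, so its value at a point commutes with this algebra.
\end{proof}

\subsection{Bending}

A \emph{bending triple} consists of three real solutions $(B_j,\Phi^j)$, $j=0,1,2$. Each has the form $B_j=\h\oplus B_j'$, where the adjoint module $\h$ does not occur in $B_j'$, and we require the following.
\begin{itemize}
\item[(B1)] The operators $\Phi^0_X$ map $\h$ non-trivially into a copy of $\m$ in $B_0'$. For $j=1,2$ the operators $\Phi^j_X$ map $\h$ non-trivially into a copy in $B_j'$ of an irreducible module $\fc$ that does not occur in $\m\otimes\m$.
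\item[(B2)] Each $B_j'$ is absolutely irreducible under $H$ together with the compression of $\Phi^j$ to $B_j'$. The dimensions of the $B_j'$ are distinct.
\item[(B3)] No $\dim B_j$ is a product of two dimensions of non-trivial complex $H$-modules. The three ratios $\|\Phi^j\|^2/\|\rho_j\|^2$ are distinct.
\end{itemize}
By (B1) and (B2), each $B_j$ is absolutely irreducible under $\fk(B_j)$.

\begin{lemma}\label{indep}
Each $\fk(B_j)$ is simple, and $\fk(B_0\oplus B_1\oplus B_2)=\fk(B_0)\oplus\fk(B_1)\oplus\fk(B_2)$.
\end{lemma}
\begin{proof}
If $\fk(B_j)$ were a sum of two non-zero ideals, $B_j\otimes\C$ would be a tensor product of faithful modules of the two. Neither ideal contains $\rho_j(\h)$, so $\h$ would act non-trivially on both factors. This contradicts (B3).

Invariant inner products on a simple algebra are proportional. Hence the ratio in (B3) depends only on the kernel of the surjection $\fk(B_0\oplus B_1\oplus B_2)\to\fk(B_j)$. The three kernels are therefore distinct maximal ideals of a semisimple algebra, and the claim follows.
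\end{proof}

Let $S_0,S_1,S_2$ be Hermitian $\K$-vector spaces with $S_0,S_1\neq0$. If $S_2=0$ we omit the index $2$. Put $S=S_0\oplus S_1\oplus S_2$ and
\[ V=(\h\otimes S)\oplus\bigoplus_jB_j'\otimes S_j , \]
with tensor products over $\R$. Let $O=(O_1,O_2)\colon S_0\to S_1\oplus S_2$ be $\K$-linear with operator norm less than $1$. Define isometric embeddings $u_j\colon S_j\to S$ by letting $u_1,u_2$ be the inclusions and
\[ u_0=\big((1-O^*O)^{1/2},\,O_1,\,O_2\big). \]
Their images span $S$, and $u_1^*u_2=0$ and $u_j^*u_0=O_j$ for $j=1,2$. Let $U_j\colon B_j\otimes S_j\to V$ be $1\otimes u_j$ on $\h\otimes S_j$ and the inclusion on $B_j'\otimes S_j$. We set
\begin{equation}\label{bend}
\Phi_O=\sum_jU_j(\Phi^j\otimes1)U_j^*,\qquad V_O=(V,\Phi_O).
\end{equation}
For $O=0$ this is the direct sum of the $B_j\otimes S_j$.

\begin{prop}\label{bendprop}
Every $V_O$ is a solution.
\end{prop}
\begin{proof}
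Each $U_j$ is an equivariant isometric embedding, so each term of \eqref{bend} is a solution. It remains to show that the cross terms in $\Phi_O\times\Phi_O$ vanish. For $i\ne j$ we have $U_i^*U_j=\pi\otimes u_i^*u_j$, where $\pi$ is the composite $B_j\to\h\to B_i$. The $(i,j)$ term is
\[ U_i\big((\Phi^i\times\pi\Phi^j)\otimes u_i^*u_j\big)U_j^* . \]
It vanishes for $\{i,j\}=\{1,2\}$ because $u_1^*u_2=0$.

Now let $i=0$. The operators $\pi\Phi^j_X$ vanish on the orthogonal complement of $\fc$, by (B1) and skew-symmetry. The operators $\Phi^0_X\pi$ take values in $\m$. So $\Phi^0\times\pi\Phi^j$ is an equivariant map $\m\to\Hom(\fc,\m)$, and it is zero because $\fc$ does not occur in $\m\otimes\m$. The case $j=0$ follows by taking adjoints.
\end{proof}

\begin{lemma}\label{maps}
Let $f\colon V_O\to V_{O'}$ be real-linear and intertwine $(\rho,\Phi_O)$ with $(\rho,\Phi_{O'})$. Then $f=1\otimes f_j$ on $B_j'\otimes S_j$, for real-linear maps $f_j\colon S_j\to S_j$ that determine $f$ and satisfy
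\begin{equation}\label{inter}
f_jO_j=O_j'f_0,\qquad f_0O_j^*=O_j'^*f_j\qquad(j=1,2).
\end{equation}
\end{lemma}
\begin{proof}
The map $f$ preserves the isotypic component $\h\otimes S$, where it equals $1\otimes g$ for some $g$. It also preserves the complement and commutes with the compression of $\Phi_O$ to it. This compression does not depend on $O$, and (B2) with Schur's Lemma gives the maps $f_j$.

The blocks of $\Phi_O$ between $\h\otimes S$ and $B_j'\otimes S_j$ are fixed non-zero tensors times $u_j$ and $u_j^*$. Hence $gu_j=u_j'f_j$ and $f_ju_j^*=u_j'^*g$. The first relation determines $g$, and together they give \eqref{inter}.
\end{proof}

\subsection{Bending to full holonomy}

We call $O$ \emph{simple} if in every solution of \eqref{inter} with $O'=O$ the maps $f_j$ are right multiplication by one element of $\K$. This property is unchanged when $O$ is multiplied by a positive number.

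\begin{prop}\label{full}
If $O$ is simple, then $\fk(V_{tO})=\su(V)$ for some $t\in(0,1)$.
\end{prop}
\begin{proof}
\textbf{Step 1}: a limiting algebra. Take positive $t_m\to0$. The algebra $\fu(V)$ has finitely many conjugacy classes of semisimple subalgebras, and $\U(V)$ is compact. After passing to a subsequence there are a subalgebra $\fl$ and elements $g_m\to1$ of $\U(V)$ with
\[ \fl=\Ad(g_m)\,\fk(V_{t_mO})\quad\text{for all }m. \]
We show that $\fl=\su(V)$, using three properties.
\begin{itemize}
\item[(a)] The real commutant of $\fl$ is right multiplication by $\K$. This is Lemma \ref{maps}. In particular $V$ is irreducible under $\fl$ over $\R$.
\item[(b)] $\fl$ contains $\fk_0=\bigoplus_j\fk(B_j)\otimes1$. Indeed, letting $m\to\infty$ shows that it contains $\fk(V_0)$, which is $\fk_0$ by Lemma \ref{indep}.
\item[(c)] No proper ideal $\fj$ of $\fl$ contains $\fk_0$.
\end{itemize}
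To see (c), note that the homomorphisms $\h\to\fl/\fj$ induced by $\Ad(g_m)\rho$ tend to zero. The Casimir eigenvalues of $\h$ are discrete, so these homomorphisms vanish for large $m$. Then $\fj$ contains $\Ad(g_m)\rho(\h)$, and so $\fj=\fl$.

\textbf{Step 2}: the off-diagonal part. Write $V=\bigoplus B_j\otimes S_j$. For $j<k$, the $(j,k)$ block of $\fu(V)$ is the isotypic component of the absolutely irreducible $\fk_0$-module $\Hom(B_k,B_j)$. By (b), $\fl$ is the sum of its block diagonal part and of off-diagonal parts
\[ \Hom(B_k,B_j)\otimes E_{jk},\qquad E_{jk}\subset\Hom_\K(S_k,S_j),\quad E_{kj}=E_{jk}^* , \]
where the $E_{jk}$ are real subspaces. The off-diagonal parts generate an ideal $\fj$ of $\fl$. By (a), $\fj$ is non-zero and annihilates no non-zero vector.

Let $\mathcal C=\bigoplus\mathcal C_{jk}\subset\End_\K(S)$ be the real $*$-algebra generated by the $E_{jk}$ with $j\ne k$. Then
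\[ \fj\subset\mathcal A:=\bigoplus_{j,k}\Hom(B_k,B_j)\otimes\mathcal C_{jk}. \]
So $\mathcal C$ annihilates no non-zero vector. It therefore contains the identity, and $1_{S_j}\in\mathcal C_{jj}$.

\textbf{Step 3}: conclusion. Fix orthonormal bases of the $B_j$. For distinct basis vectors $a\in B_j$ and $b\in B_k$, possibly with $j=k$, and for $\sigma\in\Hom_\K(S_k,S_j)$, put
\[ X_{ab}(\sigma)=ab^*\otimes\sigma-ba^*\otimes\sigma^*. \]
For distinct $a,b,c$ we have $[X_{ab}(\sigma),X_{bc}(\sigma')]=X_{ac}(\sigma\sigma')$. Since $\dim B_j\ge3$, induction on word length shows that $X_{ab}(\sigma)\in\fj$ for all $\sigma\in\mathcal C_{jk}$.

Taking $\sigma=1_{S_j}$ gives $\fk_0\subset\fj$, so $\fj=\fl$ by (c). Thus $\fl\subset\mathcal A$. By (a) and the double commutant theorem, $\mathcal A=\End_\K(V)$. So $\fl$ contains every $X_{ab}(\sigma)$. These elements span the off-diagonal part of $\su(V)$ for the finer decomposition of $V$ into the spaces $a\otimes S_j$. They therefore generate a non-zero ideal of the simple algebra $\su(V)$.
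\end{proof}

\section{Instantons on nearly $\G$ and nearly K\"ahler manifolds}\label{examples}

We now construct a bending triple for each $H$, denoting irreducible modules by their dimensions. One observation verifies (B2) in all cases. A multiplicity-free complex $H$-module is irreducible under $H$ and $\Phi$ if the non-zero blocks of $\Phi$ connect all its summands.

\subsection{The nearly $\G$ case}

All $\G$-modules are real. We use the modules
\[ \b7,\ \b{14},\ \b{27},\ \b{64},\ \b{77},\ \b{77'},\ \b{182},\ \b{189} \]
with highest weights $(1,0)$, $(0,1)$, $(2,0)$, $(1,1)$, $(3,0)$, $(0,2)$, $(4,0)$, $(2,1)$. Up to a common factor, the Casimir eigenvalue for the weight $(p,q)$ is $c=p^2+3q^2+3pq+5p+9q$. We need the standard decompositions
\begin{gather*}
\b7\otimes\b{14}=\b7+\b{27}+\b{64},\\
S^2\h=\b1+\b{27}+\b{77'},\qquad S^3\h=\b7+\b{14}+\b{77}+\b{189}+\b{273},
\end{gather*}
and the decompositions of $\m\otimes V$ listed in the next lemma.

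For $L\in\Hom_H(\m,\fu(V))$ define a symmetric operator on $\m\otimes V$ by
\[ M_L(e_j\otimes v)=\sum_{i,k}\varphi_{ijk}\,e_k\otimes L_iv . \]
It satisfies $\tr M_L^2=6\|L\|^2$. If $\Psi\colon\m\to\Hom(V',V)$ is viewed as a map $V'\to\m\otimes V$, then $L\times\Psi=M_L\Psi$.

\begin{lemma}\label{loops}
For $V=\b7,\b{64},\b{77}$ there is $L_V\in\Hom_H(\m,\fu(V))$ such that $M_{L_V}$ acts on the summands $\mu$ of $\m\otimes V$ by the following scalars $m_\mu$.
\[
\begin{array}{c|l|l|l|c}
V&\mu&c_\mu&m_\mu&\|L_V\|^2\\ \hline
\b7&\b1,\b7,\b{14},\b{27}&0,6,12,14&-6,3,-3,1&42\\
\b{64}&\b{14},\b{27},\b{64},\b{77},\b{77'},\b{189}&12,14,21,24,30,32&-33,11,18,-9,-21,7&14784\\
\b{77}&\b{27},\b{64},\b{77},\b{189},\b{182}&14,21,24,32,36&-8,6,3,-5,3&1848
\end{array}
\]
\end{lemma}
\begin{proof}
Let $C=\sum\xi_a\otimes\rho(\xi_a)$, summed over an orthonormal basis of $\h$. It acts on $\mu$ by a non-constant affine function of $c_\mu$.

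Decompose polynomials in $C$ of degree at most three according to the orthogonal splitting $\End\m=\b1+\b7+\b{14}+\b{27}$. The second tensor factor comes from the elements of degree at most three in the enveloping algebra, which form the module $S^0\h+\dots+S^3\h$. There $\b7$ occurs once, in degree three, and $\b{27}$ occurs once. The modules $\b1$ and $\b{14}$ occur twice, the second copy being the first times the Casimir element, which is scalar on $V$. So each of the four components lies on a fixed line.

The operators $1,C,C^2$ are independent and have no $\b7$-component. They therefore span the other three lines. Hence a cubic polynomial in $C$ that is orthogonal to $1,C,C^2$ lies in $\b7\otimes\End V$. Being invariant and symmetric, it has the form $M_L$ with $L$ equivariant and skew.

It remains to check that the $m_\mu$ define such a polynomial. Put $z=c_\mu-c_V$. The cubic
\[ z^3-5z^2-(3c_V+12)z+6c_V+36 \]
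takes the values $24m_\mu$, $9m_\mu$ and $60m_\mu$ in the three rows. In each row $\sum(\dim\mu)\,m_\mu z^k=0$ for $k=0,1,2$. Finally, $\|L_V\|^2=\frac16\sum(\dim\mu)\,m_\mu^2$.
\end{proof}

Suppose the irreducible module $V'\neq V$ occurs in $\m\otimes V$. Choose an equivariant $\Psi\colon\m\to\Hom(V',V)$ of norm one and put $Y=\Psi-\Psi^*$. Then $\|Y\|^2=2$ and $\langle L_V\times Y,Y\rangle=m_{V'}$. We use these elements, with coefficients $x$ and $y$, to write out \eqref{W}.

\medskip
\noindent\textit{Case 1: $B_0=\b{14}\oplus\b7$.} The space $\Hom_H(\m,\fu(B_0))$ is spanned by $L_{\b7}$ and the element joining the two summands. In the corresponding coordinates $h,x$,
\[ W=42\left(h^3-\tfrac12h^2\right)-(3h+1)x^2 . \]
We take the critical point $h=-\frac13$, $x^2=\frac{28}3$.

\medskip
\noindent\textit{Case 2: $B_1=\b{14}\oplus\b{64}$ and $B_2=\b{14}\oplus\b{64}\oplus\b{77}$.} On $B_2$ there are four coordinates: $h$ for $L_{\b{64}}$, $k$ for $L_{\b{77}}$, $x$ for the pair $\b{14},\b{64}$, and $y$ for the pair $\b{64},\b{77}$. We get
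\[ W=14784\left(6h^3-\tfrac12h^2\right)+1848\left(k^3-\tfrac12k^2\right)-(33h+1)x^2+(6k-9h-1)y^2 . \]
Setting $k=y=0$ gives $W$ on $B_1$. We take the critical points
\begin{align*}
B_1:&\quad h=-\tfrac1{33},\quad x^2=\tfrac{7616}{363},\\
B_2:&\quad h=-\tfrac1{33},\quad x^2=\tfrac{5264}{363},\quad k=\tfrac4{33},\quad y^2=\tfrac{784}{33}.
\end{align*}

Condition (B1) holds with $\fc=\b{64}$, and (B2) holds because $x$ and $y$ are non-zero. The dimensions of the $B_j$ are $21$, $78$, $155$, and none is a product of two integers $\ge7$. The norms $\|\Phi^j\|^2$ are $\frac{70}3$, $\frac{20160}{363}$, $\frac{42560}{363}$. The norms $\|\rho_j\|^2$ are proportional to $5$, $36$, $80$. The ratios $\frac{14}3$, $\frac{560}{363}$, $\frac{532}{363}$ are distinct, so (B3) holds.

\subsection{The nearly K\"ahler case}\label{nk}

We first work over $\C$. Write $\Phi_X=x_X-x_X^*$, with $x\in\Hom_H(\C^3,\End V)$. The quadratic and cubic parts of $W$ are non-zero universal multiples of $\|x\|^2$ and $\re\sum\varepsilon_{ijk}\tr(x_ix_jx_k)$.

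Draw an arrow $\lambda\to\mu$ when $\mu$ occurs in $\C^3\otimes\lambda$, that is, when $\mu$ is obtained by adding a box to the Young diagram $\lambda$. Represent each arrow by an intertwiner of norm one. If $V$ is multiplicity-free, $x$ then has one complex coordinate $x_a$ for each arrow $a$ between summands of $V$. After rescaling $x$ and $W$ by universal constants,
\begin{equation}\label{WNK}
W=\re\sum_\Delta t_\Delta\,x_ax_bx_c-\tfrac12\sum_a|x_a|^2 ,
\end{equation}
where $\Delta=(a,b,c)$ runs over the oriented triangles. The scale is fixed by the following lemma.

\begin{lemma}
Let $\lambda_1>\lambda_2>\lambda_3$ and $\ell=\lambda+(2,1,0)$. Let $\Delta$ be the triangle $\lambda\to\mu\to\mu'\to\lambda$ given by adding boxes to the rows $i,j,k$ in this order. Up to a universal factor,
\[ |t_\Delta|^{-2}=E_\Delta:=|(\ell_i-\ell_j)(\ell_j-\ell_k)(\ell_i-\ell_k+1)| . \]
\end{lemma}
\begin{proof}
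The multiplicity space of $\lambda+(1,1,1)$ in $(\C^3)^{\otimes3}\otimes\lambda$ has an orthonormal basis indexed by the six orders. The group $S_3$ acts on it by Young's orthogonal form \cite{OV}.

By that form, interchanging consecutive rows $i,j$ of an order multiplies the squared coordinate of the sign vector by $(1-\frac1{\ell_i-\ell_j})/(1+\frac1{\ell_i-\ell_j})$. So the unit sign vector has squared coordinate $P/6$ in the order $(i,j,k)$, where
\[ P=\Big(1+\frac1{\alpha}\Big)\Big(1+\frac1{\beta}\Big)\Big(1+\frac1{\alpha+\beta}\Big),\qquad\alpha=\ell_i-\ell_j,\quad\beta=\ell_j-\ell_k . \]
The normalisation is correct because the six values of $P$ add up to $6$.

Write $d_\mu=\dim\mu$. A norm-one intertwiner $\C^3\otimes\lambda\to\mu$ is $d_\mu^{-1/2}$ times a coisometry. Hence $|t_\Delta|^2$ is a universal multiple of $Pd_\lambda/(d_\mu d_{\mu'})$. Weyl's formula gives
\[ 2d_\lambda=|\alpha\beta(\alpha+\beta)|,\quad 2d_\mu=|(\alpha+1)\beta(\alpha+\beta+1)|,\quad 2d_{\mu'}=|\alpha(\beta+1)(\alpha+\beta+1)| , \]
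and so $Pd_\lambda/(d_\mu d_{\mu'})=2/E_\Delta$.
\end{proof}

Let $\b8=(2,1,0)$, $\b6=(2,0,0)$, $\b{15}=(3,1,0)$, $\b{24}=(4,1,0)$ and $\b{27}=(4,2,0)$. The lemma gives the following values, which are unchanged by conjugation.
\[
\begin{array}{c|cccccc}
\Delta&(\b8,\b3,\bb3)&(\b8,\b{15},\bb{15})&(\b{15},\b{24},\b{27})&(\b{15},\bb{15},\b{27})&(\b8,\b3,\b6)&(\b8,\b{15},\b6)\\ \hline
E_\Delta&12&20&36&45&8&24
\end{array}
\]
In each case below the triangles form a disc. We can therefore choose the phases of the intertwiners so that all $t_\Delta>0$.

\medskip
\noindent\textit{Case 1: $B_0\otimes\C=\b8\oplus\b3\oplus\bb3$ and $B_1\otimes\C=\b8\oplus\b{15}\oplus\bb{15}$.} Each is a single triangle, and $x_a=x_b=x_c=\sqrt{E_\Delta}$ is a critical point.

\medskip
\noindent\textit{Case 2: $B_2\otimes\C=\b8\oplus\b{15}\oplus\bb{15}\oplus\b{24}\oplus\bb{24}\oplus\b{27}$.} There is a central triangle with $E=45$, surrounded by three corner triangles with $E_1,E_2,E_3=20,36,36$. Give the inner edge of the $i$th corner the value $-\sqrt{E_i}$, and give its two outer edges the values $\sqrt{E_i+24}$ and $-\sqrt{E_i+24}$.

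The equations for the outer edges hold at once. The product $t_\Delta x_ax_bx_c$ equals $E_i+24$ on the $i$th corner, and $-\sqrt{20\cdot36\cdot36/45}=-24$ on the centre. The equation for an inner edge, multiplied by the value of that edge, reads $(E_i+24)-24=E_i$. So this is a critical point.

\medskip
These three solutions have real forms. Indeed, each module is self-conjugate, and the conjugate solution has the same numbers $|x_a|$ and the same real numbers $t_\Delta x_ax_bx_c$. As the triangles form a disc, the two solutions differ by phase rotations of the summands. Hence some antiunitary map $J$ commutes with $H$ and $\Phi$. Irreducibility gives $J^2=\pm1$, and the sign is $+$ because $\b8$ is of real type. We let $B_j$ be the fixed space of $J$.

Condition (B1) holds with $\fc\otimes\C=\b{15}\oplus\bb{15}$, and (B2) holds because all $x_a$ are non-zero. The dimensions of the $B_j$ are $14$, $38$, $113$, and none is a product of two integers $\ge3$. The norms $\|x\|^2$ are $36$, $60$, $420$, and the norms $\|\rho_j\|^2$ are proportional to $8$, $46$, $200$. The ratios are distinct, so (B3) holds.

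\medskip
\noindent\textbf{Summary of the results.} Both groups $H$ admit a bending triple, and we obtain the following theorem.

\begin{thm}\label{main}
Let $M$ be any connected nearly $\G$ manifold or nearly K\"ahler $6$-manifold. Let $N\ge26000$ and let $G$ be $\SO(N)$, $\SU(N)$ or $\mathrm{Sp}(N)$. There is a principal $G$-bundle over $M$ with a smooth family of instantons, parametrised by an open ball of dimension at least
\[ \tfrac12\left(\tfrac N{254}-100\right)^2 , \]
such that every member has holonomy group $G$ and no two members are gauge equivalent.
\end{thm}
\begin{proof}
Let $\K$ correspond to $G$, and take $S_0=S_1=\K^p$ and $S_2=\K^q$. Then $\dim_\K V=ep+dq$, where $(e,d)=(99,155)$ for $n=7$ and $(e,d)=(52,113)$ for $n=6$. In both cases $e$ and $d$ are coprime.

Let $q$ be the largest integer with $q\le\frac N{e+d}-1$ and $dq\equiv N\pmod e$, and put $p=(N-dq)/e$. Then $\dim_\K V=N$, and
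\[ q>\tfrac N{254}-100>2,\qquad p-q\ge\tfrac{e+d}e>2 . \]

We exhibit a simple $O$, up to a positive scale. Let $O_1=\operatorname{diag}(1,\dots,p)$. Choose $\alpha,\beta\in\K$ that generate $\K$ as a unital real algebra, and let $O_2$ have the columns
\[ e_1,\quad e_1+e_2,\ \dots,\ e_1+e_q,\quad e_1+e_2\alpha,\quad e_1+e_2\beta,\quad e_1,\ \dots,\ e_1 . \]
If \eqref{inter} holds with $O'=O$, then $f_0$ commutes with $O_1^*O_1$ and $O_2^*O_2$. Commuting with the first, $f_0$ preserves each coordinate line. The first row of $O_2^*O_2$ consists of ones, so $f_0$ acts on all these lines by the same real-linear map of $\K$. The second row contains $1+\alpha$ and $1+\beta$, so this map is a right multiplication. Since $O_1$ and $O_2$ are onto, $f_1$ and $f_2$ are the same right multiplication.

By Proposition \ref{full}, the set $\mathcal U$ of those $O$ with $\fk(V_O)=\su(V)$ is non-empty. It is also open. For $O\in\mathcal U$, the connection $A_{\Phi_O}$ on the fixed bundle $Q\times_HG$ is an instanton with holonomy $G$, by Propositions \ref{alg}, \ref{bendprop} and \ref{hol}. By Proposition \ref{gauge} and Lemma \ref{maps}, gauge equivalent members lie in one orbit of $\Gamma=\U(S_0)\times\U(S_1)\times\U(S_2)$.

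Principal orbits are dense, so we may take a small slice in $\mathcal U$ through a point on one. Such a slice meets each orbit at most once. With $\delta=\dim_\R\K$, its dimension is at least
\[ \delta p(p+q)-\dim\Gamma=\delta q\left(p-\tfrac q2\right)-\left(\tfrac\delta2-1\right)(2p+q)\ \ge\ q\left(p-\tfrac q2\right)\ \ge\ \tfrac12q^2 . \qedhere \]
\end{proof}

\begin{rem}
The choice $S_0=S_1=\R$, $S_2=0$ already gives a curve of inequivalent instantons. The holonomy is $\SO(99)$ on every nearly $\G$ manifold and $\SO(52)$ on every nearly K\"ahler 6-manifold.

On the round spheres our instantons are invariant under $\mathrm{Spin}(7)$ or $\G$. The null space of the curvature is then a proper $H$-invariant subspace of $\m$, hence zero. So none of them is pulled back from a manifold of lower dimension.
\end{rem}

\begin{rem}\label{sharp}
Let $M$ be closed. By \eqref{curv} and \eqref{bend}, the curvatures in Theorem \ref{main} are bounded in operator norm independently of $N$. Under such a bound, the Schr\"odinger--Lichnerowicz formulae of \cite{CH,Si} and the mean value inequality give $\sup|\epsilon|^2\le C\int_M|\epsilon|^2$ for every infinitesimal deformation $\epsilon$. By Li's lemma \cite{Li}, the deformation space then has dimension at most $C'\dim G$. So the order $N^2$ cannot be improved among instantons with uniformly bounded curvature.
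\end{rem}

\subsection{Integrability and isolated singularities}

We now find a point on a bending curve at which an obstructed deformation appears. For $M=S^6$, the cone in the next theorem is $\R^7\setminus\{0\}$ with its flat $\G$ structure.

\begin{thm}\label{log}
Let $M$ be a closed nearly K\"ahler $6$-manifold. On the region $0<r<\frac12$ of the cone over $M$ there is a $\G$-instanton $A$ with structure group $\SU(133)$ and $|F_A|\le Cr^{-2}$. Its restrictions to the slices $\{r\}\times M$ converge smoothly to a non-flat instanton as $r\to0$, and
\begin{equation}\label{slow}
C^{-1}|\log r|^{-2}\le r^2\,|\iota_{\partial_r}F_A|\le C|\log r|^{-2}.
\end{equation}
In particular, there is no gauge in which $A$ converges to its tangent cone, in the scale-invariant $C^1$ norm, like a positive power of $r$.
\end{thm}
\begin{proof}
\textbf{Step 1}: a cubic obstruction. Bend the solutions $B_0$ and $B_2$ of \S\ref{nk}. That is, take $S_0=S_2=\C$, $S_1=0$ and $O=\theta\in(0,1)$; Proposition \ref{bendprop} holds equally with the index $1$ omitted. Add a summand $\b6$ on which $\Phi$ is zero. This gives a curve $\Phi_\theta$ of critical points of $W$ on a module of dimension $14+113+6=133$. The module $\b8$ has multiplicity space $\C^2$, which contains unit vectors $u_0,u_2$ with $u_2^*u_0=\theta$.

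The arrows that involve $\b6$ are $\b3\to\b6$, $\b{15}\to\b6$ and $\b6\to\b8$. Call their coordinates $\alpha,\beta\in\C$ and $z\in\C^2$. They enter $W$ only through quadratic terms, which at $\Phi_\theta$ are
\[ q_\theta=\re\big(a\,\alpha\,u_0^*z+b\,\beta\,u_2^*z\big)-\tfrac12\big(|\alpha|^2+|\beta|^2+|z|^2\big). \]
Here we have absorbed phases into $\alpha$ and $\beta$. The arrow $\b8\to\b3$ of $B_0$ has $|x|^2=12$, and the arrow $\b8\to\b{15}$ of $B_2$ has $|x|^2=44$. The last two columns of the table of $E_\Delta$ therefore give $a^2=\frac{12}8$ and $b^2=\frac{44}{24}$.

Completing the square in $\alpha$ and $\beta$ leaves the Hermitian form $a^2u_0u_0^*+b^2u_2u_2^*-1$ on $\C^2$. Its determinant is
\[ (a^2-1)(b^2-1)-a^2b^2\theta^2=\tfrac5{12}-\tfrac{11}4\theta^2 , \]
which has a simple zero at $\theta_0=\sqrt{5/33}$. So $q_{\theta_0}$ has a kernel vector $\zeta$ with $\partial_\theta q_\theta(\zeta)\ne0$ at $\theta_0$.

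Let $\Phi_*=\Phi_{\theta_0}$, and let $Z$ be the kernel of the Hessian of $W$ at $\Phi_*$. It contains both $\zeta$ and $\partial_\theta\Phi_\theta|_{\theta_0}$, and $D^3W(\partial_\theta\Phi_\theta,\zeta,\zeta)\ne0$. Thus the cubic part of $W$ does not vanish identically on $Z$.

\textbf{Step 2}: a slow trajectory. We use the mechanism of Adams--Simon \cite{AS}, here in finite dimensions. Consider the flow
\begin{equation}\label{flow}
\dot\Phi=2\nabla W=2(\Phi\times\Phi-\Phi).
\end{equation}
On a $C^4$ centre manifold \cite{Ca} at $\Phi_*$ it takes the form $\dot y=\nabla P(y)+O(|y|^3)$, for $y\in Z$ and a non-zero cubic form $P$. Let $w_0$ maximise $P$ on the unit sphere of $Z$, so that $P(w_0)>0$.

Write $y=\varrho w$ with $|w|=1$, and divide the vector field by $\varrho$. The result extends to a $C^2$ field across $\varrho=0$ and vanishes at $(0,w_0)$. Its linearisation there is block triangular. It has the eigenvalue $3P(w_0)>0$ in the $\varrho$ direction, and its other eigenvalues are those of the Hessian of $P$ on the sphere, which are $\le0$. The unstable curve is therefore transverse to $\varrho=0$.

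Follow the branch with $\varrho>0$. In the original time, $\dot\varrho=(3P(w_0)+o(1))\varrho^2$ and $w\to w_0$ along it. We obtain a solution of \eqref{flow} on a half-line with
\[ |\Phi(t)-\Phi_*|\asymp|t|^{-1},\qquad|\dot\Phi(t)|\asymp|t|^{-2}\qquad(t\to-\infty). \]

\textbf{Step 3}: the instanton. Put $t=\log r$, and let $A$ be the connection in radial gauge with slices $A_t=A_{\Phi(t)}$. The 4-form of the cone is $r^4(\frac12\omega^2+dt\wedge\varphi)$. Hence $A$ is a $\G$-instanton exactly when
\[ (\dot A_t)_k=-\tfrac12\sum\varphi_{ijk}(F_{A_t})_{ij},\qquad F_{A_t}\wedge\omega^2=0 . \]
As $s=-2$, formula \eqref{contract} turns the first equation into \eqref{flow}, in agreement with \cite{IP}.

By \eqref{curv}, the second equation says that $\mu=\sum[x_k,x_k^*]$ vanishes. Along \eqref{flow}, $\dot x_k+2x_k$ is a constant multiple of $\sum\varepsilon_{ijk}x_i^*x_j^*$. Since $\sum\varepsilon_{ijk}[x_i^*x_j^*,x_k^*]=0$, it follows that $\dot\mu=-4\mu$. But $\mu$ is bounded as $t\to-\infty$, so $\mu=0$.

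After a dilation, $A$ is defined for $0<r<\frac12$. The curvature bound holds because $\Phi(t)$ is bounded. The estimate \eqref{slow} holds because $r^2|\iota_{\partial_r}F_A|$ is a constant multiple of $|\dot\Phi|$. The limit $A_{\Phi_*}$ is not flat, since the canonical connection on $Q\times_H\b6$ is a summand of it. Finally, convergence at the rate $r^\varepsilon$ in the scale-invariant $C^1$ norm would give $r^2|\iota_{\partial_r}F_A|=O(r^\varepsilon)$. This contradicts the gauge invariant estimate \eqref{slow}.
\end{proof}

\end{document}
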